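# The isoclinic Deligne–Simpson problem with any number of regular singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide when there is a $G$-connection on $\mathbb P^1$ with an isoclinic irregular singularity of slope $\nu$ and any number of regular singularities with prescribed residues. The criteria of Jakob and Yun, proved for one regular singularity, extend to this setting, and the criterion involving the rational Cherednik algebra needs no ellipticity assumption. We also show that the obstructions to existence are exactly certain cup products on partial flag varieties. For classical groups, and for all simple groups at Coxeter slopes, we reduce the answer to a single inequality, with three explicit families of exceptions for orthogonal groups.

## 1. A Deligne–Simpson problem with several poles and its solution

**1.1. Deligne–Simpson problem.** This problem asks which local data at finitely many points of a curve are realized by a connection. For $\mathrm{GL}_n$ on $\mathbb P^1$, answers in terms of quivers were found by Crawley-Boevey [CB] for Fuchsian systems and by Hiroe [H] for unramified irregular systems. One maximally ramified singularity together with one regular singularity was treated in [KLMNS].

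For a reductive group $G$, Jakob and Yun [JY] consider one isoclinic singularity of slope $\nu$ and one regular singularity. When the denominator of $\nu$ is elliptic, they prove that a connection exists exactly when the Springer representation attached to the residue occurs in the module $L_\nu(\mathrm{triv})$ of the rational Cherednik algebra. They reduce the other slopes to a Levi subgroup, and compute the answer for classical groups and for Coxeter slopes. Kamgarpour and Whitbread [KW] computed the remaining exceptional cases.

Both papers allow only one regular singular point. Here we allow any number of them, and we treat all isoclinic slopes uniformly.

**1.2. Setup.** Let $G$ be a connected reductive group over $\mathbb C$, with Lie algebra $\mathfrak g$, Cartan subalgebra $\mathfrak t$, roots $\Phi$, Weyl group $W$ and nilpotent cone $\mathcal N$. For nilpotent orbits, $\mathcal O'\preccurlyeq\mathcal O$ means $\mathcal O'\subset\overline{\mathcal O}$. Let $t$ be the coordinate on $\mathbb P^1$ and put $\tau=t^{-1}$.

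A connection has *irregular type* $A\in\tau^{-1/n}\mathfrak t[\tau^{-1/n}]$ at $\infty$ if it is gauge equivalent over $\mathbb C(\!(\tau^{1/n})\!)$ to an element of $d+(A+\mathfrak g[\![\tau^{1/n}]\!])\,d\tau/\tau$. We only consider those $A$ that occur in this way. The type is *isoclinic of slope $\nu$* if its leading term is $v\tau^{-\nu}$ with $v$ regular. The denominator $m$ of $\nu$ is then a regular number of $W$ [JY, Lemma 2.2].

Fix distinct points $a_1,\dots,a_k\in\mathbb C$ and adjoint orbits $\mathcal O_1,\dots,\mathcal O_k\subset\mathfrak g$, where $k\ge1$. We say that $DS(A;\mathcal O_1,\dots,\mathcal O_k)$ *holds* if there is a meromorphic $G$-connection on $\mathbb P^1$ with

- irregular type $A$ at $\infty$;
- at most a simple pole at each $a_j$, with residue in $\mathcal O_j$;
- no other singularity.

We write $DS(\nu;\mathcal O_1,\dots,\mathcal O_k)$ if this holds for some isoclinic $A$ of slope $\nu$. For $k=1$ this is the problem of [JY].

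**1.3. A nilpotent orbit from $\mathcal O_1,\dots,\mathcal O_k$.** Write $\mathcal O_x$ for the orbit of $x=x_s+x_n$. As in [JY], let $\mathcal O_x^{\rm nil}$ be the nilpotent orbit induced from the orbit of $x_n$ under the Levi subgroup $C_G(x_s)$. It has the same dimension as $\mathcal O_x$. Put
$$\Sigma=\overline{\mathcal O_1^{\rm nil}+\dots+\mathcal O_k^{\rm nil}}\subset\mathfrak g .$$
By Lemma 2.2, $\Sigma\cap\mathcal N$ is the closure of a single orbit. We denote it by
$$\mathcal O_*=\mathcal O_1*\dots*\mathcal O_k .$$

**1.4. The Cherednik ideal.** The rational Cherednik algebra with parameter $\nu$ acts on $\mathbb C[\mathfrak t]$ through multiplication, the group $W$, and the Dunkl operators
$$D_y=\partial_y-\nu\sum_{\alpha>0}\frac{\alpha(y)}{\alpha}(1-s_\alpha),\qquad y\in\mathfrak t.$$
This module has a largest proper submodule $J_\nu$. It is a graded ideal, and $L_\nu(\mathrm{triv})=\mathbb C[\mathfrak t]/J_\nu$.

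Let $E_{\mathcal O}$ be the Springer representation of a nilpotent orbit $\mathcal O$ with the trivial local system, normalized to be trivial for the regular orbit. For a standard parabolic subgroup $P$ with Weyl group $W_P$, Chern classes give a surjection $\mathbb C[\mathfrak t]^{W_P}\to H^*(G/P)$. For $x\in\mathfrak g$ put
$$\mathcal P_x=\{gP\in G/P:\mathrm{Ad}(g^{-1})x\in\mathfrak p\}.$$
When $P$ is a Borel subgroup this is the Springer fiber $\mathcal B_x$.

**1.5. Theorem (Main result).** *Let $A$ be any isoclinic irregular type, of slope $\nu>0$. Let $\mathcal O_1,\dots,\mathcal O_k$ be any adjoint orbits, and choose $e_j\in\mathcal O_j^{\rm nil}$. The following are equivalent.*

1. *$DS(A;\mathcal O_1,\dots,\mathcal O_k)$ holds.*
2. *$E_{\mathcal O_*}$ occurs in the $W$-module $L_\nu(\mathrm{triv})$.*
3. *The set $\Sigma+t\mathfrak g[\![t]\!]$ contains a homogeneous element of slope $\nu$, that is, one conjugate over an algebraic closure of $\mathbb C(\!(t)\!)$ to $vt^\nu$ with $v\in\mathfrak t$ regular.*
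4. *For every standard parabolic subgroup $P$, all irreducible components $Z_j$ of $\mathcal P_{e_j}$, and all $f\in J_\nu^{W_P}$,*
$$f\cdot[Z_1]\cdots[Z_k]=0\quad\text{in }H^*(G/P).$$

For $k=1$ and elliptic $m$, the equivalence of (1), (2) and (3) is the main theorem of [JY]. Condition (4) is of the kind familiar from Horn's problem [BK]. For example, let $G=\mathrm{SL}_n$, $\nu=d/n$ in lowest terms and $G/P=\mathbb P^{n-1}$. A singular vector in $J_\nu$ maps to the $d$-th power of the hyperplane class, and (4) yields $d+\sum_j\operatorname{rk}e_j\ge n$.

The first step of the proof does not need $A$ to be isoclinic.

**1.6. Theorem (Reduction to one regular singularity).** *For every irregular type $A$, $DS(A;\mathcal O_1,\dots,\mathcal O_k)$ holds if and only if $DS(A;\mathcal O_*)$ holds.*

Solutions with one regular singularity can also be combined.

**1.7. Theorem (Additivity).** *Let $b$ be a regular number and let $\nu,\nu_1,\dots,\nu_k\in\frac1b\mathbb Z_{>0}$. If $DS(\nu_j;\mathcal O_j)$ holds for every $j$ and $\sum_j(1-\nu_j)\ge1-\nu$, then $DS(\nu;\mathcal O_1,\dots,\mathcal O_k)$ holds.*

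**1.8. Complete solutions in the Coxeter cases.** Let $G$ be almost simple with Coxeter number $h$. Put
$$p(\mathcal O)=h-\min\{\kappa\in\mathbb Z_{>0}: DS(\kappa/h;\mathcal O)\text{ holds}\}.$$
These numbers can be read off from the tables in [JY] and [KW].

**1.9. Theorem.** *If $d>0$ is prime to $h$, then $DS(d/h;\mathcal O_1,\dots,\mathcal O_k)$ holds if and only if $\sum_jp(\mathcal O_j)\ge h-d$.*

**1.10. Complete solutions for classical groups.** Theorem 5.1 gives the answer for classical groups and all slopes in terms of partitions. It shows that the converse of Theorem 1.7 fails in general (Remark 5.7).

For exceptional groups at non-Coxeter slopes, Theorem 1.5 decides the problem, but we do not tabulate the answer. As in [JY], we neither prescribe the formal monodromy at $\infty$ nor require irreducibility. For semisimple $G$ and elliptic $m$ this loses nothing, since $A$ then determines the formal connection and all solutions are irreducible.

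**1.11. Sources of the methods.** For toral irregular types, Lemma 2.3(1) is implicit in the description by Bruhat double cosets in [BBAMY] and [KW]. The comparison of sums and products in §2.6 is a local form of Thompson's exponential formula (see [R]). I take the idea of proving such statements with a monodromy map from Boalch [B1]. The proof of Theorem 1.7 combines local modification of Higgs bundles, as in Ngô's product formula, with the deformation argument of [BBAMY] and [JY, Proposition 2.17]. The link with Cherednik algebras rests on the work of Oblomkov and Yun [OY].

## 2. Stokes data and Higgs bundles

Fix a nondegenerate invariant symmetric form on $\mathfrak g$, and write $\mathbf e(x)=\exp(-2\pi ix)$.

**2.1. The case $k=1$.** We use the following results of [JY].

- **(a)** [Lemma 3.2] For any adjoint orbit, $\overline{\mathbb C^\times\mathcal O}\cap\mathcal N=\overline{\mathcal O^{\rm nil}}$.
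- **(b)** [Theorems 1.11, 1.13, Corollary 1.15] Let $A$ be isoclinic with leading term $vt^\nu$. Then $DS(A;\mathcal O)$ holds if and only if $\overline{\mathcal O^{\rm nil}}+t\mathfrak g[\![t]\!]$ contains a conjugate of $vt^\nu$. The answer depends only on $\nu$ and $\mathcal O$, and is affirmative if $\nu\ge1$.
- **(c)** [Theorem 1.11] Let $w\in W$ be regular of order $m$ and let $M=C_G(\mathfrak t^w)$, so that $m$ is elliptic for $M$. Then $DS(\nu;\mathcal O)$ holds if and only if $DS_M(\nu;\mathcal O')$ holds for some nilpotent $M$-orbit $\mathcal O'\subset\overline{\mathcal O^{\rm nil}}$.

**2.2. Lemma.** *For general $x\in\Sigma$ we have $\Sigma\cap\mathcal N=\overline{\mathcal O_x^{\rm nil}}$. Hence $\mathcal O_x^{\rm nil}\preccurlyeq\mathcal O_*$ for all $x\in\Sigma$, with equality for general $x$.*

*Proof.* The set $\Sigma$ is an irreducible closed $G$-stable cone. By 2.1(a) it contains $\overline{\mathcal O_x^{\rm nil}}$ for each $x\in\Sigma$.

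Let $L=C_G(x_s)$ and let $\mathcal O^L$ be the $L$-orbit of $x_n$. There are finitely many such pairs up to conjugacy, so the class of $(L,\mathcal O^L)$ is constant on a dense open subset of $\Sigma$. For this pair choose a parabolic subalgebra $\mathfrak l\oplus\mathfrak n$. Then $\Sigma$ lies in the closed set $\mathrm{Ad}(G)(\mathfrak z(\mathfrak l)+\overline{\mathcal O^L}+\mathfrak n)$. The nilpotent elements of that set form the closure of the induced orbit. ∎

Let $\mathcal S_A\subset G$ be the conjugation-stable set of monodromies, along a large counterclockwise circle, of germs at $\infty$ of meromorphic $G$-connections of irregular type $A$.

**2.3. Lemma.**

1. *For each $g\in\mathcal S_A$ there is a Borel subgroup $B$ with $gB\subset\mathcal S_A$.*
2. *$\mathcal S_A$ is Zariski open in $G$.*

*Proof.* By the theorem of Deligne and Malgrange [M, Ch. IV], germs of meromorphic connections are equivalent, as a tensor category, to Stokes-filtered local systems on the circle of directions. A germ of $G$-connection is thus an exact tensor functor from $\mathrm{Rep}\,G$ to the latter category. Its irregular type is determined by the associated graded functor in any one direction.

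Take a germ with monodromy $g$. Let $\theta$ be a direction that is not a Stokes direction for any representation; this excludes countably many. The stabilizer of the Stokes filtration at $\theta$ is a parabolic subgroup $P_\theta$. The nilradical of its Lie algebra consists of the horizontal sections of the adjoint bundle that decay exponentially along $\theta$.

In each representation the filtration is constant near $\theta$. We may therefore cut the circle at $\theta$ and reglue by any element of $P_\theta$, and the result is again a germ of irregular type $A$. Doing this at several directions $\theta_1,\dots,\theta_n$, suitably ordered, gives
$$gP_1\cdots P_n\subset\mathcal S_A,$$
where $P_i$ is the parallel transport of $P_{\theta_i}$ to the base point. This proves (1).

The morphism $(q,b_1,\dots,b_n)\mapsto qgb_1\cdots b_nq^{-1}$ maps $G\times\prod P_i$ into $\mathcal S_A$. After left translation, its differential at the identity has image $(\mathrm{Ad}(g^{-1})-1)\mathfrak g+\sum\mathfrak p_i$. A vector orthogonal to this image is a single-valued horizontal section $s$ of the adjoint bundle that decays exponentially along every $\theta_i$.

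Horizontal sections grow with bounded exponential order. If consecutive $\theta_i$ are close enough, the Phragmén–Lindelöf principle shows that $s$ is bounded near $\infty$. So $s$ is holomorphic there, and its decay forces $s=0$. The morphism is thus smooth at the identity, and its image contains a Zariski neighborhood of $g$. ∎

**2.4. Lemma.** *Let $x\in\mathfrak g$ and $L=C_G(x_s)$. There is a parabolic subgroup $LN$ such that the monodromies of logarithmic germs with residue in $\mathcal O_x$ are exactly the $G$-conjugates of the elements of $\mathbf e(x)N$.*

*Proof.* Assume $x_s\in\mathfrak t$. Let $N$ correspond to the roots with $\alpha(x_s)<0$ in the lexicographic order on $\mathbb C=\mathbb R^2$, and put $\zeta=\mathbf e(x_s)\in Z(L)$.

By the Levelt normal form (see [B2]), a germ with residue $x$ is isomorphic to
$$d+\Big(x+\sum_{i\ge1}y_iz^i\Big)\frac{dz}z,\qquad [x_s,y_i]=-i\,y_i .$$
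Its monodromy is $\zeta\,\mathbf e(x_n+\sum y_i)$. As $\sum y_i$ runs through $\mathfrak n^\zeta$, the monodromy runs through $\mathbf e(x)N^\zeta$.

The semisimple part of any element of $\mathbf e(x)N$ is $N$-conjugate to $\zeta$. That element is therefore $N$-conjugate into $\mathbf e(x)N^\zeta$. ∎

**2.5. Proposition.** *$DS(A;\mathcal O_1,\dots,\mathcal O_k)$ holds if and only if $\mathcal S_A$ meets $\exp(\mathcal O_1^{\rm nil})\cdots\exp(\mathcal O_k^{\rm nil})$.*

*Proof.* Choose $x_j\in\mathcal O_j$ and $L_jN_j$ as in Lemma 2.4. Write $\mathbf e(x_j)=\zeta_ju_j$ with $\zeta_j\in Z(L_j)$ and $u_j$ unipotent. Local germs can be glued to any local system with matching monodromies, and the result is algebraic by GAGA. So $DS$ holds if and only if there are $g_j$, conjugate into $\zeta_ju_jN_j$, with $g=g_1\cdots g_k\in\mathcal S_A$.

We claim that this condition is unchanged if $\zeta_j$ is replaced by any $\zeta'\in Z(L_j)$. After a cyclic permutation and a conjugation we may assume $j=k$ and $g_k\in\zeta_ku_kN_k$. Choose $B$ with $gB\subset\mathcal S_A$. The group $B\cap L_kN_k$ contains a maximal torus of $G$, whose image in $L_k$ contains $Z(L_k)$. So there is $b\in B\cap\zeta_k^{-1}\zeta'N_k$. Replacing $g_k$ by $g_kb$ proves the claim.

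We may thus take all $\zeta_j=1$. The conjugates of $u_jN_j$ form an irreducible set in which $\exp(\mathcal O_j^{\rm nil})$ is dense. Lemma 2.3(2) finishes the proof. ∎

**2.6. Proof of Theorem 1.6.** For $y\in\mathfrak g^k$ let $\mathrm{Mon}(y)\in G^k$ be the monodromies of $d+\sum y_j\,dt/(t-a_j)$ along standard loops whose product is a large circle. Its $j$-th component is $1-2\pi iy_j$ to first order. So $\mathrm{Mon}$ is a local biholomorphism at $0$.

For small $y$ there are no resonances. Hence the $j$-th component is conjugate to $\mathbf e(y_j)$, and the product of the components is conjugate to $\mathbf e(\sum y_j)$. In particular $\mathrm{Mon}$ identifies $\prod\mathcal O_j^{\rm nil}$ near $0$ with $\prod\exp(\mathcal O_j^{\rm nil})$ near the identity.

The latter variety is irreducible and has the identity in its closure. So each of its nonempty Zariski open subsets comes arbitrarily close to the identity. By Proposition 2.5 and Lemma 2.3(2), $DS(A;\mathcal O_1,\dots,\mathcal O_k)$ holds if and only if $\mathbf e(x)\in\mathcal S_A$ for some $x=\sum y_j$ with small $y_j\in\mathcal O_j^{\rm nil}$.

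For small $x$, the condition $\mathbf e(x)\in\mathcal S_A$ is $DS(A;\mathcal O_x)$. By Proposition 2.5 it is equivalent to $\exp(\mathcal O_x^{\rm nil})\subset\mathcal S_A$. By Lemma 2.2 and openness, this holds for some such $x$ if and only if $\exp(\mathcal O_*)\subset\mathcal S_A$. ∎

In particular, $DS$ is preserved when the orbits $\mathcal O_j^{\rm nil}$ are enlarged, and factors with $\mathcal O_j^{\rm nil}=0$ may be added or removed.

**2.7. Proof of Theorem 1.7.** By adding a factor $\{0\}$ with a slope at least $1$, we may assume $\sum(1-\nu_j)=1-\nu$.

*A Higgs bundle.* Let $v$ be a regular eigenvector of a regular element of order $b$. Homogeneous invariant polynomials of degree not divisible by $b$ vanish at $v$. Hence the invariants of
$$\prod_j(t-a_j)^{\nu_j-1}\,v$$
are regular functions on $U=\mathbb A^1\setminus\{a_1,\dots,a_k\}$. The Kostant section gives a regular semisimple $\varphi:U\to\mathfrak g$ with these invariants.

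Regular semisimple elements of $\mathfrak g(\!(z)\!)$ with the same invariants are conjugate under $G(\!(z)\!)$, because tori over $\mathbb C(\!(z)\!)$ have trivial $H^1$. We apply this at each puncture.

At $a_j$ put $z=t-a_j$. By 2.1(b) there is $\psi_j\in\overline{\mathcal O_j^{\rm nil}}+z\mathfrak g[\![z]\!]$ with the invariants of $vz^{\nu_j}$. Then $z\varphi$ is conjugate to $\psi_j$ times a unit of $\mathbb C[\![z]\!]$.

At $\infty$, [JY, Lemma 2.9] gives a Moy–Prasad grading $\mathfrak g(\!(\tau)\!)_r$ and an element $\psi\in\mathfrak g(\!(\tau)\!)_{-\nu}$ with the invariants of $v\tau^{-\nu}$. Then $t\varphi$ is conjugate to an element of $(1+\tau\mathbb C[\![\tau]\!])\psi$.

Use these conjugations as transition functions. We obtain a $G$-bundle $\mathcal E$ on $\mathbb P^1$, trivialized on the formal disks at the punctures. The Higgs field $\varphi\,dt$ has simple poles at the $a_j$ with residues $e_j'\in\overline{\mathcal O_j^{\rm nil}}$. At $\infty$ it lies in $(\psi+\mathfrak g(\!(\tau)\!)_{>-\nu})\,dt/t$.

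*Deformation to a connection.* Let $\mathbf P^+$ be the pro-unipotent group with Lie algebra $\mathfrak g(\!(\tau)\!)_{>0}$. Consider the algebraic stack, locally of finite type, that classifies

- a scalar $\lambda$;
- a $G$-bundle with $\mathbf P^+$-level structure at $\infty$ and trivialized fibers at the $a_j$;
- a $\lambda$-connection, regular on $U$, with simple poles of residue $e'_j$ at the $a_j$, lying in $\lambda d+(\psi+\mathfrak g(\!(\tau)\!)_{>-\nu})\,dt/t$ at $\infty$.

Our Higgs bundle is a point with $\lambda=0$. The obstructions to smoothness of the function $\lambda$ at this point lie in $\mathbb H^2$ of the complex
$$\mathrm{Ad}(\mathcal E)_{>0}\Big(-\sum a_j\Big)\xrightarrow{[\varphi\,dt,\,-]}\mathrm{Ad}(\mathcal E)_{>-\nu}\otimes\omega(\infty),$$
placed in degrees $0$ and $1$. The subscripts indicate the lattices at $\infty$.

By Serre duality, $\mathbb H^2$ is dual to the space of global sections $s$ of $\mathrm{Ad}(\mathcal E)_{\ge\nu}$ that commute with $\varphi$. The positive-degree invariants of such an $s$ are regular on $\mathbb P^1$ and vanish at $\infty$, so $s$ is nilpotent. It is also semisimple on $U$, since it commutes with $\varphi$. Thus $s=0$.

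So $\lambda$ is smooth at our point, and the stack has a point with $\lambda\ne0$. Dividing by $\lambda$ gives a connection that is isoclinic of slope $\nu$ and has residues $\lambda^{-1}e_j'\in\overline{\mathcal O_j^{\rm nil}}$. The last sentence of §2.6 completes the proof. ∎

## 3. Proof of the main result

For $f\in\mathbb C[\mathfrak t]$, write $f|_x$ for its image in $H^*(\mathcal B_x)$. We have $\dim\mathcal B_x=\frac12(|\Phi|-\dim\mathcal O_x)$. For nilpotent $e$, the map $f\mapsto f|_e$ is $W$-equivariant, and its image in the top degree is $E_{\mathcal O_e}$.

**3.1. Lemma.** *If $e\in\overline{\mathbb C^\times\mathcal O_x}$ and $f|_e=0$, then $f|_x=0$.*

*Proof.* The class of $f$ vanishes on an analytic neighborhood that retracts onto $\mathcal B_e$. This neighborhood contains $\mathcal B_y$ for all $y$ near $e$, hence contains a $G$-translate of $\mathcal B_x$. ∎

Let $w$ and $M$ be as in 2.1(c), and let $W'$ and $\Phi'$ be the Weyl group and roots of $M$. Let $J'\subset\mathbb C[\mathfrak t]$ be the ideal of §1.4 for $M$. Then
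$$\mathbb C[\mathfrak t]/J'=L'\otimes\mathbb C[\mathfrak t^w],$$
where $L'$ is the finite-dimensional module $L_\nu(\mathrm{triv})$ for the derived group of $M$.

**3.2. Lemma.** *$J_\nu=\bigcap_{\sigma\in W}\sigma J'$.*

*Proof.* If $m=1$, both sides are zero, so assume $m>1$. The Dunkl operators of $W'$ are
$$D_y'=D_y+\nu\sum_{\alpha\in\Phi^+\setminus\Phi'}\frac{\alpha(y)}\alpha(1-s_\alpha).$$

A root $\alpha\notin\Phi'$ is nonzero on $\mathfrak t^w$, so it is not a zero divisor modulo $J'$. For $f\in\bigcap\sigma J'$ we therefore have $(f-s_\alpha f)/\alpha\in J'$, and so $D_yf\in J'$. By $W$-equivariance, $\bigcap\sigma J'$ is a proper submodule. Hence it lies in $J_\nu$.

Conversely, put $\delta=\prod_{\alpha\in\Phi\setminus\Phi'}\alpha$. The ideal $J_\nu[\delta^{-1}]\cap\mathbb C[\mathfrak t]$ is stable under $W'$ and the $D'_y$. We show that it is proper.

By [E, Theorem 3.1], $J_\nu$ vanishes at a point exactly when its stabilizer has as many degrees divisible by $m$ as $W$. For both $W$ and $W'$ this number is the multiplicity of $e^{2\pi i/m}$ as an eigenvalue of $w$ [S, Theorem 4.2]. So $J_\nu$ vanishes at a general point of $\mathfrak t^w$, where $\delta\ne0$. The ideal is therefore proper and lies in $J'$. Thus $J_\nu\subset J'$, and $W$-stability finishes the proof. ∎

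**3.3. Proposition.** *Let $\nu>0$ have regular denominator, and let $e$ be nilpotent with orbit $\mathcal O$. The following are equivalent:*

- *(i) $DS(\nu;\mathcal O)$ holds;*
- *(ii) $J_\nu|_e=0$;*
- *(iii) $E_{\mathcal O}$ occurs in $L_\nu(\mathrm{triv})$.*

*Proof.* The description of the top degree gives (ii)⇒(iii).

*(i)⇒(ii) for elliptic $m$.* We may assume $G$ almost simple and simply connected. Let $\psi$ be homogeneous of slope $\nu$, and let $\mathrm{Fl}_\psi$ be its affine Springer fiber in the affine flag variety. Its cohomology is pure [GKM], so $H^*_{\mathbb G_m}(\mathrm{Fl}_\psi)$ is free over $H^*_{\mathbb G_m}(\mathrm{pt})=\mathbb C[\epsilon]$.

Equivariant Chern classes give a map $\mathbb C[\mathfrak t]\to H^*_{\mathbb G_m}(\mathrm{Fl}_\psi)/(\epsilon-1)$. Filter its image by polynomial degree. By [OY, Theorems 1.2.6, 1.2.7 and §8], the associated graded ring is $\mathbb C[\mathfrak t]/J_\nu$. (This Chern filtration is identified there with the perverse filtration.)

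Let $f\in J_\nu$ be homogeneous. At $\epsilon=1$ its class equals that of a polynomial of smaller degree. Homogenizing and using freeness, we see that the equivariant class of $f$ is divisible by $\epsilon$. So $f$ vanishes in $H^*(\mathrm{Fl}_\psi)$.

By 2.1(b), some fiber of the projection of $\mathrm{Fl}_\psi$ to the affine Grassmannian is $\mathcal B_{e'}$ with $e'\in\overline{\mathcal O}$. Hence $f|_{e'}=0$, and Lemma 3.1 applies.

*(i)⇒(ii) in general.* By 2.1(c) and the elliptic case, there is $e'\in\mathfrak m\cap\overline{\mathcal O}$ such that $J'$ vanishes on the Springer fiber $\mathcal B^M_{e'}$ of $M$. The torus $S=Z(M)^\circ$ acts on $\mathcal B_{e'}$, and its fixed locus is a disjoint union of copies of $\mathcal B^M_{e'}$.

On each copy, the $S$-equivariant class of $f\in J_\nu$ restricts to the image of some $\sigma f$ in $H^*(\mathcal B^M_{e'})\otimes\mathbb C[\mathfrak t^w]$. This is zero by Lemma 3.2. Since $\mathcal B_{e'}$ has no odd cohomology [DLP], restriction to the fixed locus is injective in equivariant cohomology. So $f|_{e'}=0$, and again $f|_e=0$.

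*(iii)⇒(i).* By Lemma 3.2, $L_\nu(\mathrm{triv})$ embeds in $\mathrm{Ind}_{W'}^W(L'\otimes\mathbb C[\mathfrak t^w])$. So $E_{\mathcal O}$ occurs in $\mathrm{Ind}_{W'}^WE'$ for an irreducible constituent $E'$ of $L'$.

The proofs of [JY, Theorem 3.7 and Lemma 3.9] show that every such $E'$ occurs in $H^*(\mathcal B^M_{e'})$ for some nilpotent $e'$ whose $M$-orbit satisfies $DS_M(\nu;-)$. Indeed, $E'$ occurs in the cohomology of the affine Springer fiber for $M$, and one applies the Leray spectral sequence over the affine Grassmannian.

By [L2], $\mathrm{Ind}_{W'}^WH^*(\mathcal B^M_{e'})\cong H^*(\mathcal B_{e'})$. So $E_{\mathcal O}$ occurs in $H^*(\mathcal B_{e'})$, which forces $e'\in\overline{\mathcal O}$ [JY, Lemma 3.8]. Now use 2.1(c). ∎

**3.4. General tuples of nilpotent elements.** Let $X=\prod\mathcal O_j^{\rm nil}$. It is a symplectic $G$-variety with moment map $\mu(y)=\sum y_j$. The kernel of $d\mu_y$ is the symplectic orthogonal $(\mathfrak g\cdot y)^\perp$. The image of $d\mu_y$ is the orthogonal complement in $\mathfrak g$ of the centralizer of $y$.

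Choose a standard parabolic subgroup $P=KN$, with Levi factor $K$, that is minimal with the property that $\mathrm{Ad}(G)(X\cap\mathfrak p^k)$ is dense in $X$. Choose an irreducible component $Y=\prod Y_j$ of $X\cap\mathfrak p^k$ with $\mathrm{Ad}(G)Y$ dense. Each $Y_j$ is $P$-stable. A dense open subset of $Y$ projects onto a product $X'=\prod\mathcal O_j'$ of nilpotent $K$-orbits, and $\mathcal O'_j\subset\overline{\mathcal O_j^{\rm nil}}$.

Call a tuple in $\mathfrak k$ *irreducible* if it lies in no proper parabolic subalgebra of $\mathfrak k$. By minimality of $P$, a general point of $X'$ is irreducible.

An irreducible tuple has a closed $K$-orbit, by the Hilbert–Mumford criterion. Its centralizer in $[\mathfrak k,\mathfrak k]$ is zero, because the centralizer of a nonzero semisimple or nilpotent element of $[\mathfrak k,\mathfrak k]$ lies in a proper parabolic subalgebra. Hence $\mu(X')$ is dense in $[\mathfrak k,\mathfrak k]$.

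We also need the standard inequality
$$\dim\big(\mathcal O\cap(\mathcal O'+\mathfrak n)\big)\le\tfrac12(\dim\mathcal O+\dim\mathcal O')\tag{3.1}$$
for a $G$-orbit $\mathcal O$ and a $K$-orbit $\mathcal O'$. It follows from the dimension formula for Springer fibers; compare [L1, Proposition 1.2].

**3.5. Proposition.** *Let $d_*=\frac12(|\Phi|-\dim\mathcal O_*)$. For $P$ as in §3.4, there are irreducible components $Z_j$ of $\mathcal P_{e_j}$ such that $[Z_1]\cdots[Z_k]$ is the class of a nonzero effective cycle of dimension $d_*$.*

*Proof.* Let $y\in Y$ be general, let $x=\mu(y)$, and let $x'$ be the image of $x$ in $\mathfrak k$. By §3.4, Lemma 2.2 and generic smoothness:

- $T_yX=\mathfrak g\cdot y+T_yY$;
- $\dim\mathcal O_x=\dim\mathcal O_*$, and $x'$ is regular in $\mathfrak k$;
- $F=Y\cap(y+\mathfrak n^k)$ is smooth at $y$, with tangent space $T_yY\cap\mathfrak n^k$.

The variety $X\cap\mathfrak p^k$ is the zero fiber of the moment map of the solvable group $N^k$. It is therefore coisotropic [CG, Theorem 1.5.7]. So $\Lambda=(T_yY)^\perp$ is a subspace of $T_yY$, of dimension $\gamma=\operatorname{codim}_XY$.

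Since $T_yY$ contains $\bigoplus_j[\mathfrak p,y_j]$, we have $\Lambda\subset\mathfrak n^k$. Hence $\Lambda\subset T_yF$. Moreover,
$$\Lambda\cap\ker d\mu_y=(T_yY+\mathfrak g\cdot y)^\perp=0 .$$
So every neighborhood of $y$ in $F$ has an image of dimension at least $\gamma$ under $\mu$.

Now $\mu(F)\subset\Sigma\cap(x'+\mathfrak n)$, and invariant polynomials are constant on $x'+\mathfrak n$. The points of $\Sigma$ with the same invariants as $x$ form finitely many orbits. Among them $\mathcal O_x$ has maximal dimension, so it is open in their union. Thus a neighborhood of $y$ in $F$ maps into $\mathcal O_x\cap(x'+\mathfrak n)$. The $K$-orbit of $x'$ has dimension $|\Phi_K|$, so (3.1) gives
$$\gamma\le\tfrac12(\dim\mathcal O_x-|\Phi_K|)=\dim G/P-d_* .$$

The general fiber of the dominant map $G\times^PY\to X$ therefore has dimension $\dim G/P-\gamma\ge d_*$. Hence $\bigcap_j\mathcal P_{y_j}$ has dimension at least $d_*$ for general $y\in X$. It lies in $\mathcal P_{\mu(y)}$, which is an image of $\mathcal B_{\mu(y)}$, so its dimension is exactly $d_*$.

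Write $y_j=\mathrm{Ad}(g_j)e_j$ with $(g_j)$ general. By Kleiman's transversality theorem [Kl], all intersections $\bigcap g_jZ_j$ of components are proper. One of them is nonempty of dimension $d_*$, and it gives the required cycle. ∎

**3.6. Proof of Theorem 1.5.** By Theorem 1.6 and 2.1(b), condition (1) is equivalent to $DS(\nu;\mathcal O_*)$. This is equivalent to (2) by Proposition 3.3. It is equivalent to (3) by 2.1(b) and Lemma 2.2, because an integral element of positive slope has nilpotent constant term.

Let $e\in\mathcal O_*$. For any $P$ and $Z_j$, Kleiman's theorem represents $[Z_1]\cdots[Z_k]$ by a cycle $z$ supported in $\mathcal P_x$, where $x\in\Sigma$ is general. The map $\mathcal B_x\to\mathcal P_x$ is proper and surjective, so $z$ is the pushforward of a cycle on $\mathcal B_x$ with rational coefficients. Lemma 3.1 and the projection formula give
$$f\in\mathbb C[\mathfrak t]^{W_P},\quad f|_e=0\quad\Longrightarrow\quad f\cdot[Z_1]\cdots[Z_k]=0.\tag{3.2}$$
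With Proposition 3.3 this proves (1)⇒(4).

Assume (4), and take $P$ and $Z_j$ from Proposition 3.5. On polynomials of degree $d_*$ define
$$\phi(f)=\int_z\ \sum_{\sigma\in W_P}\sigma f .$$
This functional is nonzero, as a power of an ample class shows. By (4) it vanishes on $(J_\nu)_{d_*}$. By (3.2) it vanishes on the kernel $I$ of the surjection $\mathbb C[\mathfrak t]_{d_*}\to E_{\mathcal O_*}$.

So $(J_\nu)_{d_*}+I$ is a proper $W$-submodule. As $E_{\mathcal O_*}$ is irreducible, $(J_\nu)_{d_*}\subset I$. Thus $E_{\mathcal O_*}$ is a quotient of the $W$-module $L_\nu(\mathrm{triv})$, which is (2). ∎

## 4. Complete solutions in the Coxeter cases

The "if" part of Theorem 1.9 is Theorem 1.7 with $b=h$. This section proves the converse for exceptional groups. Classical groups are treated in §5.6. We may assume that the $\mathcal O_j$ are nilpotent and nonzero, and that $k\ge2$.

**4.1. Lemma.** *Let $K$ be a Levi subgroup and let $\mathcal O'_j\subset\overline{\mathcal O_j}$ be nilpotent $K$-orbits. Then*
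$$\dim\mathcal O_*\le\sum\dim\mathcal O_j-\sum\dim\mathcal O'_j+|\Phi_K| .$$

*Proof.* Put $X=\prod\mathcal O_j$ and $X'=\prod\mathcal O'_j$. Apply §3.4 to $K$ and $X'$. We obtain a component $Y$, a Levi subgroup $K''$, and a product $X''$ of $K''$-orbits. By (3.1) and the density of $\mathrm{Ad}(K)Y$,
$$\dim X'-\dim X''\le2\operatorname{codim}_{X'}Y\le|\Phi_K|-|\Phi_{K''}| .$$
The bound for $(K'',X'')$ therefore implies the one for $(K,X')$. So we may assume that a general point of $X'$ is irreducible.

The map $\mathfrak k^k/\!/K\to\mathfrak g^k/\!/G$ is finite, by Luna's theorem [Lu] applied to the fixed points of $Z(K)^\circ$. Hence $\dim\overline X/\!/G\ge\dim X'-\dim[\mathfrak k,\mathfrak k]$. The rank of $d\mu_y$ equals the dimension of the orbit of $y$, so
$$\dim\Sigma\le\dim X-\dim X'+\dim[\mathfrak k,\mathfrak k].$$
Finally, $\Sigma\supset[\mathfrak k,\mathfrak k]$. So a general orbit in $\Sigma$ has codimension at least the rank of $[\mathfrak k,\mathfrak k]$. ∎

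**4.2. Reduction to a few orbits.** Suppose $\sum p(\mathcal O_j)\le h-d-1$. Let $\mathcal O_{d/h}$ be the smallest nilpotent orbit satisfying $DS(d/h;-)$, listed in [JY, Theorem 4.1]. We must show $\mathcal O_{d/h}\not\preccurlyeq\mathcal O_*$.

We use Bala–Carter labels. Since $k\ge2$, each $p(\mathcal O_j)$ is at most $h-2-p(A_1)$. The table lists the values of $p$ in this range, each followed by an orbit whose closure contains every orbit with that value. It is read off from [KW, Appendix] and the closure diagrams in [C, §13.4].

| type | values of $p$ and bounding orbits |
|---|---|
| $G_2$ | $2:A_1$ |
| $F_4$ | $3:A_1$; $4:\tilde A_1$; $6:A_2$ or $\tilde A_2$; $7:B_2$ |
| $E_6$ | $3:A_1$; $4:2A_1$; $6:2A_2$; $7:A_3$ |
| $E_7$ | $4:A_1$; $6:(3A_1)''$; $8:A_2$; $9,10:(A_3+A_1)''$; $11,12:(A_5)''$ or $D_4$ |
| $E_8$ | $6:A_1$; $10:2A_1$; $12:A_2$; $15,16:A_3$; $18:D_4$; $20,21,22:D_5$ |

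Each bounding orbit has the largest value listed beside it. Replace each $\mathcal O_j$ by its bounding orbit. We check that the inequality $\sum p\le h-d-1$ is preserved.

A value can increase only in types $E_7$ and $E_8$, and only if it is at least $h/2$. So at most one value increases, and the others are even. Since $h-d-1$ is even, rounding an odd value up is harmless. If $20$ is raised to $22$, then the only other factor is $A_1$ and $d=1$, so this is harmless too.

A regular nilpotent element of a Levi subalgebra is a sum of simple root vectors. Splitting this sum in two, and using $3A_1\preccurlyeq A_2$ (with $(3A_1)'$ in $E_7$), gives
$$A_2\preccurlyeq A_1^{*2},\qquad B_2\preccurlyeq A_1*\tilde A_1,\qquad A_3\preccurlyeq A_1*2A_1,\qquad D_4\preccurlyeq A_1^{*3},$$
$$D_5\preccurlyeq A_1^{*2}*2A_1,\qquad (A_3+A_1)''\preccurlyeq A_1*(3A_1)'',\qquad (A_5)''\preccurlyeq(3A_1)''*(3A_1)''.\tag{4.1}$$
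Whenever a left side appears in the table, its value of $p$ is the sum of the values on the right. Replacing it by the factors on the right can only enlarge $\Sigma$.

So we may assume that every factor is $A_1$, $\tilde A_1$, $\tilde A_2$, $2A_1$, $2A_2$ or $(3A_1)''$, as listed for the type in question.

**4.3. The remaining products.** The orbit $A_1$ is the minimal one, and $2A_1$ and $\tilde A_1$ lie below $A_1^{*2}$. It follows that each remaining product lies below one listed for the same $d$ in the next table. For the values of $d$ not listed, no product of two or more factors satisfies the inequality.

We apply Lemma 4.1 with the indicated Levi subgroup $K$. When $K$ has type $A_1$, it is a long root Levi and all $\mathcal O_j'$ are regular. Otherwise $\mathcal O'_j$ has the same label as $\mathcal O_j$.

| type | $d$ | product | $K$ | bound | $\dim\mathcal O_{d/h}$ |
|---|---|---|---|---|---|
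| $G_2$ | 1 | $A_1^{*2}$ | $A_1$ | $12-4+2=10$ | 12 |
| $F_4$ | 5 | $A_1^{*2}$ | $A_1$ | $32-4+2=30$ | 34 |
| | 1 | $A_1^{*2}*\tilde A_1$ | $B_3$ | $54-26+18=46$ | 48 |
| | 1 | $\tilde A_1*\tilde A_2$ | $C_3$ | $52-24+18=46$ | 48 |
| $E_6$ | 5 | $A_1^{*2}$ | $A_1$ | $44-4+2=42$ | 50 |
| | 1 | $A_1^{*2}*2A_1$ | $A_3$ | $76-20+12=68$ | 72 |
| | 1 | $2A_1*2A_2$ | $A_5$ | $80-40+30=70$ | 72 |
| $E_7$ | 7 | $A_1*(3A_1)''$ | $A_1$ | $88-4+2=86$ † | 84 |
| | 5 | $A_1^{*3}$ | $A_2$ | $102-12+6=96$ | 100 |
| | 5 | $(3A_1)''*(3A_1)''$ | $(3A_1)''$ | $108-12+6=102$ † | 100 |
| | 1 | $A_1^{*4}$ | $A_3$ | $136-24+12=124$ | 126 |
| | 1 | $A_1*(3A_1)''*(3A_1)''$ | $D_6$ | $142-78+60=124$ | 126 |
| $E_8$ | 17 | $A_1^{*2}$ | $A_1$ | $116-4+2=114$ | 128 |
| | 13 | $A_1*2A_1$ | $A_1$ | $150-4+2=148$ | 154 |
| | 11 | $A_1^{*3}$ | $A_2$ | $174-12+6=168$ † | 168 |
| | 7 | $A_1^{*2}*2A_1$ | $A_3$ | $208-20+12=200$ † | 196 |
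| | 1 | $A_1^{*3}*2A_1$ | $E_7$ | $266-154+126=238$ | 240 |

In the unmarked rows the product has smaller dimension than $\mathcal O_{d/h}$. In the four rows marked †, the bound is the dimension of $(A_3+A_1)''$, $(A_5)''$, $D_4$ and $D_5$ respectively. By (4.1) the product equals that orbit. Its value of $p$ is less than $h-d$, so its closure does not contain $\mathcal O_{d/h}$. This proves Theorem 1.9 in the exceptional types. ∎

## 5. Complete solutions for classical groups

Let $G$ be $\mathrm{SL}_N$, $\mathrm{Sp}_N$, or $\mathrm{SO}_N$ with $N\ge5$, acting on $V=\mathbb C^N$. For $\nu\ge1$ the problem always has a solution, so let $\nu<1$, with regular denominator $m$. Put

- $c=0$ for $\mathrm{Sp}_N$, for $\mathrm{SL}_N$ with $m\mid N$, and for $\mathrm{SO}_N$ with $2m\mid N$;
- $c=1$ for $\mathrm{SL}_N$ with $m\mid N-1$, and for $\mathrm{SO}_N$ with $N$ odd;
- $c=2$ otherwise.

Let $N'=N-c$ and $\kappa=\nu N'\in\mathbb Z$. For a partition $\lambda$ of $N$ with $\ell$ parts, $u$ of which equal $1$, put
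$$\ell_c(\lambda)=\ell-\min(u,c),\qquad\rho(\lambda)=N'-\ell_c(\lambda).$$
If $u\ge c$, then $\rho(\lambda)$ is the rank $N-\ell$.

**5.1. Theorem.** *Let $k\ge2$, and suppose that the $\mathcal O_j^{\rm nil}$ are nonzero, with partitions $\lambda^j$. Then $DS(\nu;\mathcal O_1,\dots,\mathcal O_k)$ holds if and only if*
$$\sum_j\rho(\lambda^j)\ge(1-\nu)N'\tag{5.1}$$
*and, up to order, the data are not among the following exceptions. In each of them $G=\mathrm{SO}_N$, $k=2$ and $\lambda^1=(2^{N'/2},1^c)$.*

- *(i) $\kappa=1$ and $\lambda^2=\lambda^1$.*
- *(ii) $\kappa=2$ and $\lambda^2=(2^{N'/2-2},1^{c+4})$.*
- *(iii) $\kappa=2$, $c=0$ and $\mathcal O_2^{\rm nil}=\mathcal O_1^{\rm nil}$.*

We may assume the $\mathcal O_j$ nilpotent. Let $\lambda^*$ be the partition of $\mathcal O_*$. Write $\ell_j$, $u_j$ and $r_j$ for the number of parts, the number of ones and the rank of $\lambda^j$.

**5.2. One regular singularity.** Call $\lambda$ *critical* if $G=\mathrm{SO}_N$ and $\lambda=(q^{N'/q},1^c)$ with $q$ even. Then $\rho(\lambda)$ is even and at least $N'/2$.

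Let $1\le\kappa'\le N'$, with $\kappa'$ even if $G=\mathrm{SO}_N$ and $c=0$. The table in [JY, Theorem 5.1] can be restated as follows:

> $DS(\kappa'/N';\lambda)$ holds if and only if either $\ell_c(\lambda)<\kappa'$, or $\ell_c(\lambda)=\kappa'$ and $\lambda$ is not critical.

Put $\rho^-=\rho-1$ on critical partitions and $\rho^-=\rho$ on the others. Then $\rho^-\ge1$ on nonzero orbits. If $c\ge1$, or if no $\lambda^j$ is critical, Theorem 1.7 shows that $DS$ holds as soon as
$$\sum\rho^-(\lambda^j)\ge N'-\kappa.\tag{5.2}$$

We also recall induction in $\mathfrak{so}_N$ [Ke]. Let $x$ have Jordan type $\eta^0$ at the eigenvalue $0$, and Jordan types $\eta^i$ at representatives of the pairs $\pm a$ of nonzero eigenvalues. Then the partition of $\mathcal O_x^{\rm nil}$ is the orthogonal collapse of the termwise sum $\eta^0+2\sum_{i\ge1}\eta^i$.

**5.3. Lemma.** *Let $\mathcal O_1,\mathcal O_2\subset\mathfrak{so}_N$ consist of square-zero elements of ranks $r_1\ge r_2$. If $r_2=N/2$, assume $\mathcal O_1=\mathcal O_2$. Then $\lambda^*$ is the collapse of $(r_2,r_2)+(2^{r_1-r_2},1^{N-2r_1})$.*

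*Proof.* For $y_j\in\mathcal O_j$ let $U=\operatorname{im}y_2$. It is an isotropic subspace, and it carries the skew form $(y_1u,u')$. The operator $y_2y_1|_U$ is self-adjoint for this form.

For a general pair, the form is nondegenerate and the operator has $r_2/2$ distinct nonzero eigenvalues. Indeed, these conditions are open, and the following pair satisfies them. Write $\mathfrak{so}_4=\mathfrak{sl}_2\times\mathfrak{sl}_2$, and let $e,f\in\mathfrak{sl}_2$ be the usual root vectors. On $r_2/2$ orthogonal copies of $\mathbb C^4$, let $y_1=(e,0)$ and $y_2=(\beta_if,0)$ with distinct $\beta_i\neq0$. On the complement let $y_2=0$, and let $y_1$ have square zero and rank $r_1-r_2$. An $\mathrm O_N$-conjugate of this pair lies in $\mathcal O_1\times\mathcal O_2$.

For a general pair, then, $U\oplus y_1U$ is nondegenerate and stable under $y_1$ and $y_2$. On it, $y_1+y_2$ is semisimple, with nonzero eigenvalues of multiplicity two. On its orthogonal complement, $y_2=0$ and $y_1$ has type $(2^{r_1-r_2},1^{N-2r_1})$. Now apply Lemma 2.2 and the induction formula. ∎

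For $r_1=N'/2$ the lemma gives
$$\lambda^*=\begin{cases}(r_2+2,\;r_2+2,\;2^{r_1-r_2-2},\;1^c),& r_2<r_1,\\ (r_1,r_1),& r_2=r_1,\ c=0,\ \mathcal O_1=\mathcal O_2,\\ (r_1+1,\;r_1-1,\;1),& r_2=r_1,\ c=1,\\ (r_1+1,\;r_1+1),& r_2=r_1,\ c=2.\end{cases}\tag{5.3}$$
By §5.2, the problem has no solution in cases (i), (ii) and (iii).

**5.4. Necessity of (5.1).** We first show
$$\rho(\lambda^*)\le\rho(\lambda^1)+\sum_{j\ge2}r_j.\tag{5.4}$$
Put $a=\ell_1-\sum_{j\ge2}r_j$. The claim is that $\ell_c(\lambda^*)\ge a-\min(u_1,c)$, so we may assume $a>0$.

For nilpotent $x$, the pairing between $\ker x\subset V$ and $\ker x^{\mathsf T}\subset V^*$ has rank equal to the number of Jordan blocks of size one. Consider those $x\in\mathfrak g$ for which $\ker x$ and $\ker x^{\mathsf T}$ contain $a$-dimensional subspaces whose pairing has rank at most $u_1$. This set is closed. Intersecting kernels shows that it contains $\sum\mathcal O_j$, so it contains $\mathcal O_*$.

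Thus $\lambda^*$ has at least $a$ parts. If it has exactly $a$, at most $u_1$ of them equal $1$. If it has more, it has at least $a+c$, by parity when $c=2$. In both cases the claim follows.

Suppose that at most one $\lambda^j$ has $u_j<c$, and if there is one, number it first. Then (5.4) reads $\rho(\lambda^*)\le\sum\rho(\lambda^j)$. So $DS$ implies (5.1), by Theorem 1.6 and §5.2.

Suppose instead that two partitions have $u_j<c$. Each has $\ell_c\le(N-u_j)/2$. Hence $\sum\rho(\lambda^j)\ge N'-1$, and (5.1) is automatic, unless $c=2$, $k=2$ and $\lambda^1=\lambda^2=(2^n)$ with $N=2n$.

In that last case the sum is $N'-2$, so (5.1) fails only for $\kappa=1$. Lemma 5.3 in $\mathfrak{so}_{N+1}$ shows that the parts of $\lambda^*$ are at most $n+1<2n-1$. So $\mathcal O_*$ is not regular, and $DS$ fails for $\kappa=1$ as well. ∎

**5.5. Sufficiency.** Assume (5.1), and assume that the data are not exceptional. If no $\lambda^j$ is critical, then (5.1) is (5.2) and we are done. So let $G=\mathrm{SO}_N$ and let $\lambda^1=(q^{N'/q},1^c)$ be critical.

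*Case 1: some $u_j<c$.* Then $\rho(\lambda^j)\ge N'/2$, unless $c=2$ and $\lambda^j=(2^{N/2})$. In the latter case $\rho(\lambda^j)=N'/2-1$, while $N'/2$ is odd and so $\rho(\lambda^1)\ge N'/2+1$. Either way $\rho^-(\lambda^1)+\rho^-(\lambda^j)\ge N'-1$, and (5.2) holds.

From now on all $u_j\ge c$, so that each $\rho(\lambda^j)=r_j$ is even.

*Case 2: $\kappa$ is odd.* Then $c\ge1$, and (5.1) is strict by parity. So (5.2) holds if only one partition is critical. If two are critical, then $\sum\rho^-(\lambda^j)\ge N'-2$, with equality only for $k=2$ and $\lambda^1=\lambda^2=(2^{N'/2},1^c)$. Thus (5.2) holds outside exception (i).

*Case 3: $\kappa$ is even.* We first show $\ell_c(\lambda^*)\le\kappa$. Represent $\mathcal O_1$ in a Levi subalgebra $\mathfrak{gl}_{N'/2}$ by a matrix with $N'/2q$ Jordan blocks of size $q$. Consider the elementary matrices that join consecutive blocks into longer ones. A sum of $i$ of them has type $(2^{2i},1^{N-4i})$ in $\mathfrak{so}_N$, with $4i<N$. So it lies in $\overline{\mathcal O_j}$ whenever $2i\le r_j$.

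By (5.1), the factors $j\ge2$ supply enough of these matrices to leave at most $\kappa/2$ blocks. Hence $\Sigma$ contains a nilpotent element whose partition consists of at most $\kappa$ parts followed by $1^c$. Since $\lambda^*$ dominates this partition, $\ell_c(\lambda^*)\le\kappa$.

By §5.2 it remains to exclude that $\lambda^*$ is critical with $\ell_c(\lambda^*)=\kappa$.

Suppose that $k\ge3$, or that some $\lambda^j$ has a part at least $3$. In $\mathfrak{so}_4\subset\mathfrak{so}_N$, the elements $(e,0)$, $(0,e)$ and $(f,0)$ are minimal nilpotents, and $(e,e)$ has type $(3,1^{N-3})$. So $\Sigma$ contains $(e+f,e)$. This element has a nonzero eigenvalue of geometric multiplicity one. The property is open in the analytic topology, so a general $x\in\Sigma$ has it.

In the induction formula for such an $x$, the first part of $\eta^0+2\sum\eta^i$ exceeds the second by at least $2$. The largest part of the collapse is then odd. So $\lambda^*$ is not critical.

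We are left with $k=2$, both orbits of square zero, and $r_2\le r_1=N'/2$. If $c=0$, $r_2=r_1$ and $\mathcal O_1\ne\mathcal O_2$, then $\mathcal O_*$ is stable under $\mathrm O_N$. So $\lambda^*$ is not very even, hence not critical. Otherwise (5.3) applies, and $\lambda^*$ is critical with $\ell_c(\lambda^*)=\kappa$ only in cases (ii) and (iii). This proves Theorem 5.1. ∎

**5.6. End of the proof of Theorem 1.9.** For $m=h$ we have $N'=h$, $\kappa=d$ and $p=\rho^-$. In the orthogonal case $c\ge1$ and $\kappa$ is odd. If $DS$ holds, then (5.1) holds and the data are not exceptional. The argument of §5.5, in which Case 3 does not arise, then gives (5.2). That is the inequality $\sum p(\mathcal O_j)\ge h-d$. ∎

**5.7. Remark.** Let $G=\mathrm{SO}_{13}$, $\lambda^1=(2^6,1)$ and $\lambda^2=(2^2,1^9)$. By Theorem 5.1 there is a solution of slope $1/3$. By §5.2, the smallest slopes for the two orbits separately are $7/12$ and $10/12$. Since $\frac5{12}+\frac2{12}<1-\frac13$, the sufficient condition of Theorem 1.7 is not necessary.
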